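\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cH}{\mathcal H}
\newcommand{\clB}{\overline{B}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A short proof of Lahti's theorem\\ on rough traces of BV functions
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 46E35
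\hfill \break {\it Keywords\,}: boundary trace, rough trace, function of bounded variation,
metric measure space, strong boundary, Federer's characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti proved that a BV function on a domain satisfying a local Poincar\'e condition has an
ordinary trace on the part of the boundary where the domain has large lower density, and
that this trace governs both the integral of the rough trace and the zero extension.
We give a short proof that uses only basic properties of the total variation.
It includes a direct proof of the deepest ingredient of the original argument, the bound
for the perimeter of a set by the Hausdorff measure of its strong boundary.
\end{abstract}

\section{Introduction}

A function of bounded variation (BV) on a Lipschitz domain in $\R^n$ has boundary values
in the sense of integral averages, see \cite[Chapter 3]{AFP}. The same notion makes sense
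for an open set $\Om$ in a complete metric space $(X,d,\mu)$ with a doubling measure and a
Poincar\'e inequality: a real number $Tu(x)$ is the \emph{trace} of $u$ at $x\in\partial\Om$ if
\begin{equation}\label{eq:trace}
\lim_{r\to 0}\fint_{\Om\cap B(x,r)}|u-Tu(x)|\,d\mu=0.
\end{equation}
For regular domains this trace was investigated in \cite{LaSh,MSS}. On an irregular
boundary it may fail to exist, and a substitute is the \emph{rough trace}
\begin{equation}\label{eq:rough}
T_*u(x):=\sup\{t\in\R\colon \theta^*(\{u>t\},x)>0\},\quad x\in\partial\Om,
\end{equation}
where $\theta^*$ is the upper density. Versions of it appear in Maz'ya
\cite[Section 9.5]{Maz} and Buffa--Miranda \cite{BuMi}.

Lahti \cite{L-rough} related the two traces for open sets that he calls PLB. These satisfy
doubling and Poincar\'e conditions locally near the boundary, with no uniformity in the
constants; see Definition \ref{def:PLB}. Write $E_\beta$ for the set of points where $E$
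has lower density at least $\beta$, and $\Sigma_\beta E:=E_\beta\cap(X\setminus E)_\beta$
for the \emph{strong boundary} of $E$. Let $\cH$ be the codimension one Hausdorff measure.
We give a new proof of the main result of \cite{L-rough}.

\begin{theorem}\label{thm:main}
There is $\beta_0\in(0,1/2]$, depending only on the doubling and Poincar\'e constants of
$X$, with the following property. If $0<\beta\le\beta_0$, $\Om\subset X$ is PLB, and
$u\in\BV(\Om)$, then
\begin{enumerate}[(1)]
\item $Tu(x)$ exists for $\cH$-a.e. $x\in\partial\Om\cap\Om_\beta$;
\item we have
\[
\int_{\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}}|T_*u|\,d\cH
=\int_{\partial\Om\cap\Om_\beta}|Tu|\,d\cH;
\]
\item $u$ extended by zero belongs to $\BV(X)$ if and only if
$\int_{\Sigma_\beta\Om}|Tu|\,d\cH<\infty$.
\end{enumerate}
\end{theorem}

In \cite{L-rough}, Claim (1) is obtained by passing to the completions of subdomains, using
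\cite{BB-noncomp}, and applying there the Lebesgue point theorem of \cite{KKST} and the
decomposition of the variation measure from \cite{AMP}. Claims (2) and (3) rest on the
main theorem of \cite{L-newFed}, by which a set $E$ with $\cH(\Sigma_\beta E)<\infty$ has
finite perimeter. Most of the difficulty lies in that theorem. Its proof uses quasiopen
sets, functions of least gradient and the construction of an auxiliary metric space, and it
ends with a reduction to the metric version \cite{L-Fedchar} of Federer's characterization
\cite[4.5.11]{Fed}. Eriksson-Bique \cite{EB} has since found a much shorter proof of the
result of \cite{L-Fedchar}. His theorem concerns boundaries defined by upper densities,
whereas lower densities are needed here.

We use none of these results. For Claim (1) we observe that the medians of $u$ in
$\Om\cap B(x,r)$ eventually stop crossing each level in a dense set. For the other two
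claims we prove directly that
\[
P(E,U)\le C_d\,\cH(\Sigma_\beta E\cap U)
\]
for every measurable $E$ and open $U$, where $C_d$ is the doubling constant. Ekeland's
principle gives a relatively closed set $Z\subset U$ that misses the strong boundary,
fills most of $U$, has controlled perimeter, and has thick components at all small scales.
Thickness forces $E\cap Z$ to be, up to a null set, both open and closed in $Z$. So
$E\cap Z$ has no more perimeter than $Z$, and lower semicontinuity gives the estimate.

Several ideas are borrowed. The plan of removing a neighborhood of the strong boundary so
that the remainder has good components, and then seeking a strong boundary point in the
remainder, is that of \cite{L-newFed}. The iteration in Lemma \ref{lem:separation} is
adapted from Section 3 of that paper. The differential inequality in Lemma \ref{lem:thick}
is De Giorgi's; see \cite{A1,KKLS} for density estimates of this kind in metric spaces.
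Penalized perimeter minimization was used to approximate sets from inside in \cite{KLR}.
As in \cite{L-rough}, Claims (2) and (3) are reduced to level sets by the coarea formula.

The three claims are proved in Sections \ref{sec:existence}, \ref{sec:integrability} and
\ref{sec:extension}, and the perimeter estimate in Section \ref{sec:strong}.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation, list the standard facts that we use, and prove two elementary lemmas.

The space $(X,d)$ is complete and has at least two points. Open and closed balls are
written $B(x,r)$ and $\clB(x,r)$. The Borel regular measure $\mu$ is doubling:
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty .
\]
Consequently closed balls are compact, and the $5r$-covering lemma and Lebesgue's
differentiation theorem are available, see \cite[Chapter 1]{Hei}. The symbols $\Om$ and $U$
denote open subsets of $X$. For $u$ defined on $\Om$, the set $\{u>t\}$ is a subset of $\Om$.

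A Borel function $g\ge0$ is an upper gradient of $v$ if the difference of the values of $v$
at the ends of any nonconstant rectifiable curve $\gamma$ is at most $\int_\gamma g\,ds$
in absolute value. We assume that $X$ supports a $(1,1)$-Poincar\'e inequality: there are
$C_P>0$ and $\lambda\ge1$ such that
\[
\fint_{B(x,r)}|v-v_{B(x,r)}|\,d\mu\le C_Pr\fint_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all $v\in L^1_\loc(X)$ with averages $v_{B(x,r)}$, and all upper gradients
$g$ of $v$.

Let $N^{1,1}_\loc(U)$ be the local Newton--Sobolev space, and let $g_v$ be the minimal
$1$-weak upper gradient of $v$ in this space. We use the following facts from
\cite[Chapters 1, 2 and 4]{BB}. One has $g_v=g_w$ a.e. in $\{v=w\}$, and $g_v\le L$ if $v$ is
$L$-Lipschitz. The product rule $g_{vw}\le|v|g_w+|w|g_v$ holds. A Poincar\'e inequality
remains valid for weak upper gradients.

The total variation of $v\in L^1_\loc(U)$ is
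\[
\|Dv\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_Ug_{v_i}\,d\mu\colon
v_i\in N^{1,1}_\loc(U),\ v_i\to v\text{ in }L^1_\loc(U)\Big\},
\]
and $\BV(U)$ consists of the $v\in L^1(U)$ for which it is finite. The perimeter of a
measurable set is $P(E,U):=\|D\chi_E\|(U)$. The following properties are basic, see \cite{M}
and \cite[Section 5]{AD}. The total variation in an open set is lower semicontinuous under
$L^1_\loc$-convergence. As a function of the open set, it extends to a Borel measure.
The perimeter is countably subadditive in $E$ and is unchanged by taking complements.
The coarea formula reads
\begin{equation}\label{eq:coarea}
\|Dv\|(U)=\int_{-\infty}^\infty P(\{v>t\},U)\,dt.
\end{equation}
Finally, there are $Q>1$ and $C_I\ge1$, depending only on $C_d,C_P,\lambda$, such that the
relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\left(\frac{\min\{\mu(B\cap E),\mu(B\setminus E)\}}{\mu(B)}\right)^{1-1/Q}
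\le C_I\,r\,\frac{P(E,B(x,2\lambda r))}{\mu(B)}
\end{equation}
holds for all balls $B=B(x,r)$ and measurable sets $E$. This is the Sobolev--Poincar\'e
inequality \cite[Theorem 4.21]{BB} applied to approximations of $\chi_E$; see also
\cite[Section 4]{A1}.

The lower and upper limits of $\mu(E\cap B(x,r))/\mu(B(x,r))$ as $r\to0$ are denoted by
$\theta_*(E,x)$ and $\theta^*(E,x)$. Thus $E_\beta=\{\theta_*(E,\cdot)\ge\beta\}$; this set
and $\Sigma_\beta E$ are Borel. We call $x$ a density point of $E$ if $\theta_*(E,x)=1$.
The codimension one Hausdorff measure is
\[
\cH(A):=\lim_{\eps\to0}\ \inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}\colon
A\subset\bigcup_jB(x_j,r_j),\ r_j\le\eps\Big\}.
\]
For a finite Borel measure $\nu$ we put
\[
\Theta(\nu,x):=\limsup_{r\to0}\frac{r\,\nu(B(x,r))}{\mu(B(x,r))}.
\]
Measures on open subsets are extended to $X$ by zero. By doubling, $\Theta(\nu,x)=0$ implies
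that $r\nu(B(x,Lr))/\mu(B(x,r))\to0$ for every fixed $L$. The first lemma is well known.

\begin{lemma}\label{lem:density}
If $A$ is Borel and $\delta>0$, then
$\cH(A\cap\{\Theta(\nu,\cdot)>\delta\})\le C_d^3\,\nu(A)/\delta$. In particular, if
$\nu(A)=0$, then $\Theta(\nu,\cdot)=0$ $\cH$-a.e. in $A$.
\end{lemma}

\begin{proof}
Let $O\supset A$ be open and $\eps>0$. Each point of the set in question is the center of
a ball $B\subset O$ of radius $r<\eps$ with $\mu(B)/r<\nu(B)/\delta$. Select disjoint balls
$B_j$ among these so that the balls $5B_j$ cover the set. Then
$\sum_j\mu(5B_j)/(5r_j)\le C_d^3\,\nu(O)/\delta$. Let $\eps\to0$ and take the infimum over $O$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Fix $x\in X$ and write $\Om(r):=\Om\cap B(x,r)$. Suppose that
$0<\mu(\Om(r))\le L\,\mu(\Om(r/2))$ for $0<r\le R$. Let $E$ be measurable, and put
$f(r):=\mu(E\cap\Om(r))/\mu(\Om(r))$. If $\min\{f,1-f\}<1/(2L)$ on $(0,R]$, then either
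$f<1/2$ on all of $(0,R]$, or $f>1/2$ on all of $(0,R]$.
\end{lemma}

\begin{proof}
If $f(r)<1/(2L)$, then $f\le Lf(r)<1/2$ on $[r/2,r]$. The same applies to $1-f$. Hence
$f-1/2$ has constant nonzero sign on each interval $[r/2,r]$ with $r\le R$.
\end{proof}

\section{Existence of boundary traces}\label{sec:existence}

In this section $\beta\in(0,1/2]$ is arbitrary. The traces $Tu$ and $T_*u$ are defined by
\eqref{eq:trace} and \eqref{eq:rough}, with $\sup\emptyset=-\infty$. They are Borel
functions on the Borel sets where they are defined. If $Tu(x)$ exists, then $|u|$ and
$u_\pm$ have traces $|Tu(x)|$ and $(Tu(x))_\pm$, and Chebyshev's inequality gives
\begin{equation}\label{eq:levels}
\theta^*(\{u>t\},x)=0\ \text{ for }t>Tu(x),\qquad
\theta^*(\Om\setminus\{u>t\},x)=0\ \text{ for }t<Tu(x).
\end{equation}
In particular $T_*u(x)=Tu(x)$ if also $x\in\Om_\beta$.

The following is the definition from \cite{L-rough}, with the relative neighborhood of $x$
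taken to be a ball.

\begin{definition}\label{def:PLB}
The open set $\Om$ is \emph{PLB} if for $\cH$-a.e. $x\in\partial\Om\cap\Om_\beta$ there is
an open set $W\subset\Om$, containing $\Om\cap B(x,r)$ for some $r>0$, such that the space
$(W,d,\mu|_W)$ is doubling and supports a $(1,1)$-Poincar\'e inequality.
\end{definition}

Put $\osc(v,A):=\inf_{c\in\R}\fint_A|v-c|\,d\mu$. The infimum is attained at any median of
$v$ in $A$. For $v=\chi_E$ it equals $\min\{\mu(A\cap E),\mu(A\setminus E)\}/\mu(A)$.

\begin{lemma}\label{lem:boundary PI}
Suppose that $x\in\partial\Om\cap\Om_\beta$ admits a set $W$ as in Definition \ref{def:PLB},
and write $\Om(r):=\Om\cap B(x,r)$. There are $L\ge1$ and $R>0$ such that, for $0<r\le R$,
we have $0<\mu(\Om(r))\le L\,\mu(\Om(r/2))$ and
\begin{equation}\label{eq:boundary PI}
\osc(v,\Om(r))\le L\,r\,\frac{\|Dv\|(\Om(Lr))}{\mu(B(x,r))}
\end{equation}
for all $v\in L^1_\loc(\Om)$ with $\|Dv\|(\Om)<\infty$.
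\end{lemma}

\begin{proof}
For small $r$ we have $\mu(\Om(r))\ge\frac\beta2\mu(B(x,r))$, which gives the first
assertion. Let $C_W$ and $\lambda_W\ge1$ be the Poincar\'e constants of $W$. For small $r$,
the set $\Om(r)$ lies in a ball of $W$ of radius $2r$ centered in $\Om(r)$. The
$\lambda_W$-dilate of this ball lies in $F:=\Om\cap\clB(x,3\lambda_Wr)$. Thus every bounded
$w\in N^{1,1}_\loc(\Om)$ satisfies
\[
\int_{\Om(r)}\fint_{\Om(r)}|w(y)-w(z)|\,d\mu(y)\,d\mu(z)\le4C_W\,r\int_Fg_w\,d\mu.
\]
Take $v_i\in N^{1,1}_\loc(\Om)$ converging to $v$ in $L^1_\loc(\Om)$ and a.e., with
$\int_\Om g_{v_i}\,d\mu\to\|Dv\|(\Om)$. Since $\Om\setminus F$ is open,
$\liminf_i\int_{\Om\setminus F}g_{v_i}\,d\mu\ge\|Dv\|(\Om\setminus F)$, and so
$\limsup_i\int_Fg_{v_i}\,d\mu\le\|Dv\|(F)$. Apply the displayed inequality to $v_i$
truncated at $\pm i$, and use Fatou's lemma. This gives
$\mu(\Om(r))\osc(v,\Om(r))\le4C_Wr\|Dv\|(F)$, and \eqref{eq:boundary PI} follows.
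\end{proof}

We can now prove Claim (1) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:existence}
If $\Om$ is PLB and $u\in\BV(\Om)$, then $Tu$ exists $\cH$-a.e. in
$\partial\Om\cap\Om_\beta$.
\end{proposition}

\begin{proof}
Let $\nu_t:=P(\{u>t\},\cdot)$, a measure on $\Om$. By \eqref{eq:coarea} there is a countable
dense set $S\subset\R$ such that $\nu_t$ is finite for $t\in S$. There are also numbers
$t_k\in(k,k+1)$, $k\in\mathbb Z$, such that $\nu:=\sum_k\nu_{t_k}$ is finite. None of these
measures charges $\partial\Om$. By Lemma \ref{lem:density}, $\cH$-a.e.
$x\in\partial\Om\cap\Om_\beta$ satisfies the hypothesis of Lemma \ref{lem:boundary PI} and
\[
\Theta(\|Du\|,x)=\Theta(\nu,x)=\Theta(\nu_t,x)=0\quad\text{for all }t\in S.
\]
Fix such an $x$, and let $m(r)$ be a median of $u$ in $\Om(r)$. By \eqref{eq:boundary PI},
\[
\fint_{\Om(r)}|u-m(r)|\,d\mu\to0\quad\text{as }r\to0,
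\]
so it suffices to show that $m(r)$ has a finite limit.

For $t\in S$, \eqref{eq:boundary PI} gives $\osc(\chi_{\{u>t\}},\Om(r))\to0$. By Lemma
\ref{lem:crossing} there is $R_t>0$ such that either $m\le t$ throughout $(0,R_t]$, or $m>t$
throughout $(0,R_t]$. Since $S$ is dense, $m(r)$ has a limit in $[-\infty,\infty]$.
The same argument applies to the levels $t_k$, and since $\nu_{t_k}\le\nu$, one radius
works for all $k$. Below that radius, $m(r)$ stays in a single interval $(t_k,t_{k+1}]$.
Hence the limit is finite.
\end{proof}

\section{Perimeter and the strong boundary}\label{sec:strong}

In this section we bound the perimeter of an arbitrary measurable set by the measure of its
strong boundary. Set
\[
a:=\tfrac12(4QC_I)^{-Q},\qquad b:=\frac{a}{2C_d^5},\qquad\beta_0:=\frac{b}{C_d^4}.
\]

\begin{definition}
Let $Z$ be relatively closed in $U$. For $x\in Z$ and $\clB(x,r)\subset U$, let $Z(x,r)$ be
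the connected component of $x$ in the compact set $Z\cap\clB(x,r)$. We call $Z$ \emph{thick}
if there is $r_0>0$ such that
\[
\mu(Z(x,r))\ge2a\,\mu(B(x,r))\quad\text{whenever }x\in Z,\ r\le r_0\text{ and }\clB(x,r)\subset U.
\]
\end{definition}

We need two standard facts about compact metric spaces. Every component is the intersection
of a decreasing sequence of clopen (closed and open) sets. Every sequence of continua has a
subsequence converging to a continuum in the Hausdorff distance.

We also use Ekeland's principle \cite{Ek} in the following form. Let $\Phi\ge0$ be lower
semicontinuous on a complete metric space $(M,\rho)$, let $\Phi(p)<\infty$, and let $K>0$.
Then there is $q\in M$ with $\Phi(q)+K\rho(p,q)\le\Phi(p)$ and
$\Phi(q)\le\Phi(q')+K\rho(q,q')$ for all $q'\in M$.

\begin{lemma}\label{lem:thick}
Let $G\subset X$ be open, with $\mu(G)$ and $P(G,U)$ finite, and let $K>0$. Then there is a
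thick, relatively closed set $Z\subset U$ such that $Z\cap G=\emptyset$ and
\begin{equation}\label{eq:Z bounds}
P(Z,U)\le P(G,U),\qquad\mu(U\setminus Z)\le\mu(G)+P(G,U)/K.
\end{equation}
\end{lemma}

\begin{proof}
The measurable sets $Y\subset U\setminus G$ with $\mu(U\setminus Y)<\infty$, modulo null
sets, form a complete metric space under $\mu(Y\triangle Y')$. Apply Ekeland's principle to
$P(\cdot,U)$, starting from $U\setminus G$. We get a set $Y\subset U\setminus G$ that
satisfies the bounds \eqref{eq:Z bounds} and
\begin{equation}\label{eq:minimal}
P(Y,U)\le P(Y\setminus F,U)+K\mu(F)\quad\text{for all bounded measurable }F\subset Y.
\end{equation}
Let $Z$ be the support of $\mu|_Y$ in $U$. Then $Z\cap G=\emptyset$ and $\mu(Y\setminus Z)=0$.

Fix $x\in Z$ and $r\le r_0:=1/(2C_IK)$ with $\clB(x,r)\subset U$. Let $A$ be a clopen
subset of $Z\cap\clB(x,r)$ containing $x$. For $0<s\le r$, put
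\[
A_s:=Y\cap A\cap B(x,s),\qquad m(s):=\mu(A_s).
\]
Since $A$ is a neighborhood of $x$ in $Z$, we have $m(s)>0$. We claim that
\begin{equation}\label{eq:clopen}
m(r)\ge2a\,\mu(B(x,r)).
\end{equation}

First, if $\eta\colon X\to[0,1]$ is Lipschitz with compact support in $U$, then
\begin{equation}\label{eq:split}
\|D(\eta\chi_Y)\|(U)+\|D((1-\eta)\chi_Y)\|(U)\le P(Y,U)+2\int_Yg_\eta\,d\mu.
\end{equation}
Indeed, take $v_i\to\chi_Y$ realizing $P(Y,U)$ and integrate the inequality
$g_{\eta v_i}+g_{(1-\eta)v_i}\le g_{v_i}+2|v_i|g_\eta$.
Choose a Lipschitz function $\zeta\colon X\to[0,1]$ that equals $1$ on the compact set $A$
and $0$ on the compact set $(Z\cap\clB(x,r))\setminus A$. For $0<h<s<r$, let
\[
\eta:=\zeta\cdot\min\{1,(s-d(x,\cdot))_+/h\}.
\]
Then $\eta=0$ on $Z\setminus A$ and $\zeta=1$ on $A$, so
$\int_Yg_\eta\,d\mu\le(m(s)-m(s-h))/h$. Moreover $\eta\chi_Y\to\chi_{A_s}$ in $L^1$ as
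$h\to0$. Thus \eqref{eq:split} and lower semicontinuity give, for a.e. $s\in(0,r)$,
\[
P(A_s,U)+P(Y\setminus A_s,U)\le P(Y,U)+2m'(s).
\]
Combining this with \eqref{eq:minimal} for $F=A_s$, we get
\[
P(A_s,X)=P(A_s,U)\le2m'(s)+Km(s).
\]
Let $\varphi:=m/\mu(B(x,r))$. Since $2a\le1/2$, in proving \eqref{eq:clopen} we may assume
that $\varphi(r)\le1/2$. Then \eqref{eq:iso}, applied to $A_s$ in $B(x,r)$, yields
\[
\varphi^{1-1/Q}\le C_Ir(2\varphi'+K\varphi)\le2C_Ir\varphi'+\tfrac12\varphi^{1-1/Q}
\quad\text{a.e. in }(0,r).
\]
Hence the nondecreasing function $\varphi^{1/Q}$ has derivative at least $1/(4QC_Ir)$ a.e.
Integration gives \eqref{eq:clopen}.

Letting $A$ decrease to $Z(x,r)$ in \eqref{eq:clopen} shows that $Z$ is thick. The same
estimate shows that $Y$ has positive lower density at every point of $Z$. Thus
$\mu(Z\setminus Y)=0$ by Lebesgue's theorem, and $Z$ satisfies \eqref{eq:Z bounds}.
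\end{proof}

\begin{lemma}\label{lem:separation}
Let $Z\subset U$ be relatively closed and thick, and let $E\subset X$ be measurable with
$Z\cap\Sigma_{\beta_0}E=\emptyset$. Then $Z$ is the union of two disjoint relatively closed
sets $Z_1$ and $Z_2$, where $Z_1=Z\cap E$ up to a $\mu$-null set.
\end{lemma}

\begin{proof}
Write $E^1:=E$ and $E^2:=X\setminus E$. We consider only \emph{pairs} $(x,r)$ with $x\in Z$,
$0<r\le r_0$ and $\clB(x,2r)\subset U$. If $(x,r)$ is a pair, then so is $(y,s)$ for all
$y\in Z(x,r)$ and $s\le r/2$. Say that a pair is
\begin{align*}
&\text{of \emph{type} $i$}&&\text{if }\ \mu(Z(x,r)\cap E^i)\ge a\,\mu(B(x,r)),\\
&\text{\emph{mixed}}&&\text{if }\ \mu(Z(x,r)\cap E^i)\ge aC_d^{-1}\mu(B(x,r))
\text{ for both }i=1,2.
\end{align*}
We record three properties.
\begin{enumerate}[(a)]
\item Every pair has at least one type. If $x$ is a density point of $E^i$ and $r$ is
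small, then $(x,r)$ has type $i$ only.
\item If $r/2\le s\le r$, and $(x,r)$ has one type while $(x,s)$ has the other, then
$(x,r)$ is mixed.
\item If the pairs $(x_k,r)$ have type $i$ and converge to a pair $(x,r)$, then $(x,r)$
has type $i$.
\end{enumerate}
Properties (a) and (b) follow from thickness, doubling, and the inclusion
$Z(x,s)\subset Z(x,r)$. For (c), pass to a subsequence along which $Z(x_k,r)$ converges to
a continuum $\Gamma$ in the compact set $Z\cap\clB(x,2r)$. Then
$x\in\Gamma\subset\clB(x,r)$, so $\Gamma\subset Z(x,r)$. Every neighborhood of $\Gamma$
contains $Z(x_k,r)$ for large $k$, and hence
\[
\mu(\Gamma\cap E^i)\ge\limsup_k\mu(Z(x_k,r)\cap E^i)
\ge a\liminf_k\mu(B(x_k,r))\ge a\,\mu(B(x,r)).
\]

\medskip\noindent\textbf{Step 1.}
\emph{If $(x,r)$ is mixed, then there are $y\in Z(x,r)$ and $j\ge1$ such that $(y,2^{-j}r)$
is mixed and}
\begin{equation}\label{eq:balanced}
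\mu(E^i\cap\clB(y,s))\ge b\,\mu(B(y,s))\quad\text{for }i=1,2
\text{ and }s=2^{-1}r,\dots,2^{-j}r.
\end{equation}
By (a) and (c), the sets $\{y\in Z(x,r)\colon(y,r/2)\text{ has type }i\}$, $i=1,2$, are
closed and cover the connected set $Z(x,r)$. If they meet, take $y$ in both and $j=1$.
Otherwise one of them is empty, say the one with $i=1$.

Let $F$ be the set of density points of $E^1$ in $Z(x,r)$. Some $y\in F$ satisfies
\begin{equation}\label{eq:good point}
\mu(E^1\cap B(y,s))\ge b\,\mu(B(y,s))\quad\text{for all }s\le r.
\end{equation}
If not, the $5r$-covering lemma lets us cover $F$ by balls $B_l$ that violate
\eqref{eq:good point}, with the balls $\frac15B_l$ disjoint and contained in $B(x,2r)$. Then
\[
\mu(Z(x,r)\cap E^1)\le\sum_l\mu(E^1\cap B_l)\le bC_d^3\,\mu(B(x,2r))
\le\frac{a}{2C_d}\,\mu(B(x,r)),
\]
which is impossible for a mixed pair.

For this $y$, let $j\ge0$ be the first index such that $(y,2^{-j-1}r)$ has type $1$. It
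exists by (a), and $j\ge1$ because $(y,r/2)$ does not have type $1$. The pairs
$(y,2^{-1}r),\dots,(y,2^{-j}r)$ have type $2$. Together with \eqref{eq:good point}, this
gives \eqref{eq:balanced}. By (b), the pair $(y,2^{-j}r)$ is mixed.

\medskip\noindent\textbf{Step 2.}
\emph{No pair is mixed.} Suppose that $(x,r)$ is mixed. Put $x_0:=x$ and $s_k:=2^{-k}r$.
Apply Step 1, set $x_1=\dots=x_j:=y$, and repeat from $(x_j,s_j)$. This produces points
$x_k\in Z$ with $d(x_k,x_{k+1})\le s_k$ and
\[
\mu(E^i\cap\clB(x_k,s_k))\ge b\,\mu(B(x_k,s_k)),\quad i=1,2,\ k\ge1.
\]
They converge to a point $z$ with $d(z,x_k)\le2s_k$ for all $k\ge0$. In particular
$z\in\clB(x,2r)\subset U$, so $z\in Z$. For $4s_k\le s<8s_k$ we have
\[
\clB(x_k,s_k)\subset B(z,s)\subset B(x_k,16s_k).
\]
Therefore $\theta_*(E^i,z)\ge b/C_d^4=\beta_0$ for $i=1,2$. This contradicts
$Z\cap\Sigma_{\beta_0}E=\emptyset$.

\medskip\noindent\textbf{Step 3.}
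By Step 2 and (b), each pair $(x,r)$ has exactly one type, and this type does not depend on
$r$. Let $Z_i$ be the set of $x\in Z$ for which it is $i$. These sets are relatively closed
by (c). By (a), $Z_i$ contains all density points of $E^i$ in $Z$. Lebesgue's theorem
completes the proof.
\end{proof}

\begin{theorem}\label{thm:perimeter}
If $0<\beta\le\beta_0$, $U\subset X$ is open, and $E\subset X$ is measurable, then
\[
P(E,U)\le C_d\,\cH(\Sigma_\beta E\cap U).
\]
\end{theorem}

\begin{proof}
Assume that $H:=\cH(\Sigma_\beta E\cap U)<\infty$, and let $\eps>0$. Cover
$\Sigma_\beta E\cap U$ by balls $B(x_j,r_j)$ with $r_j\le\eps$ and
$\sum_j\mu(B(x_j,r_j))/r_j\le H+\eps$. The coarea formula, applied to
$(2r_j-d(x_j,\cdot))_+$, gives $\rho_j\in(r_j,2r_j)$ with
$P(B(x_j,\rho_j),X)\le\mu(B(x_j,2r_j))/r_j$. The open set $G:=\bigcup_jB(x_j,\rho_j)$
contains $\Sigma_{\beta_0}E\cap U$ and satisfies
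\[
P(G,U)\le C_d(H+\eps),\qquad\mu(G)\le\eps\,C_d(H+\eps).
\]
Let $Z$ be given by Lemma \ref{lem:thick} with $K=1/\eps$, and split it as $Z_1\cup Z_2$ by
Lemma \ref{lem:separation}. The open sets $U\setminus Z_2$ and $U\setminus Z_1$ cover $U$.
In the first of them $Z_1$ coincides with $Z$, and in the second it is empty. Hence
\[
P(E\cap Z,U)=P(Z_1,U)\le P(Z,U)\le C_d(H+\eps).
\]
Since $\mu(U\setminus Z)\le2\eps C_d(H+\eps)$, the theorem follows by lower semicontinuity
as $\eps\to0$.
\end{proof}

From now on $0<\beta\le\beta_0$, and $\approx$ means comparability with constants depending
only on $C_d,C_P,\lambda$ and $\beta$. For sets of finite perimeter, the next statements go
back to Ambrosio \cite{A1}. Here they follow quickly from Theorem \ref{thm:perimeter}.

\begin{corollary}\label{cor:perimeter}
Let $E\subset X$ be measurable.
\begin{enumerate}[(i)]
\item For every open $U$ we have $P(E,U)\approx\cH(\Sigma_\beta E\cap U)$.
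\item If $\cH(\Sigma_\beta E)<\infty$, then $E$ has density $0$ or $1$ at $\cH$-a.e. point
outside $\Sigma_\beta E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) One inequality is Theorem \ref{thm:perimeter}. For the other, assume that
$\nu:=P(E,\cdot)$ is finite on $U$. By \eqref{eq:iso} and doubling, $\Theta(\nu,\cdot)$ is
bounded below on $\Sigma_\beta E\cap U$ by a positive constant depending only on
$C_d,C_P,\lambda,\beta$. Apply Lemma \ref{lem:density} with $A=U$.

(ii) Let $\nu:=\cH|_{\Sigma_\beta E}$. By Lemma \ref{lem:density}, $\Theta(\nu,x)=0$ for
$\cH$-a.e. $x\notin\Sigma_\beta E$. By Theorem \ref{thm:perimeter}, $P(E,B)\le C_d\nu(B)$
for all open balls $B$. At such a point $x$, \eqref{eq:iso} therefore shows that
$f(r):=\mu(E\cap B(x,r))/\mu(B(x,r))$ satisfies $\min\{f(r),1-f(r)\}\to0$. By Lemma
\ref{lem:crossing} with $\Om=X$, either $f(r)\to0$ or $f(r)\to1$.
\end{proof}

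\section{Integrability of the boundary trace}\label{sec:integrability}

We turn to Claim (2) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:integrability}
If $\Om$ is PLB and $u\in\BV(\Om)$, then
\[
\int_{\partial\Om\cap\{\theta^*(\Om,\cdot)>0\}}|T_*u|\,d\cH
=\int_{\partial\Om\cap\Om_\beta}|Tu|\,d\cH.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:existence} and \eqref{eq:levels}, $T_*u=Tu$ $\cH$-a.e. in
$\partial\Om\cap\Om_\beta$. So we may assume that the right-hand side, call it $I$, is
finite. It remains to show that $T_*u(x)=0$ for $\cH$-a.e.
$x\in\partial\Om\setminus\Om_\beta$ with $\theta^*(\Om,x)>0$.

For a.e. $t>0$ the set $E:=\{|u|>t\}$ has finite perimeter in $\Om$, and then
$\cH(\Sigma_\beta E\cap\Om)<\infty$ by Corollary \ref{cor:perimeter}(i). Since $E\subset\Om$,
the rest of $\Sigma_\beta E$ lies in $\partial\Om\cap\Om_\beta$. On that part of
$\Sigma_\beta E$ we have $|Tu|\ge t$ $\cH$-a.e. by \eqref{eq:levels}, so its measure is at
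most $I/t$. Thus $\cH(\Sigma_\beta E)<\infty$. By Corollary \ref{cor:perimeter}(ii), $E$ has
density $0$ or $1$ at $\cH$-a.e. $x\notin\Om_\beta$. The value $1$ is excluded because
$\theta_*(\Om,x)<\beta$.

Using a sequence of such levels tending to $0$, we find that for $\cH$-a.e.
$x\notin\Om_\beta$,
\[
\theta^*(\{|u|>t\},x)=0\quad\text{for all }t>0.
\]
Then $\theta^*(\{u>t\},x)$ equals $0$ for $t>0$ and $\theta^*(\Om,x)$ for $t<0$. If
$x\in\partial\Om$ and $\theta^*(\Om,x)>0$, this means that $T_*u(x)=0$.
\end{proof}

\section{Zero extension}\label{sec:extension}

Claim (3) of Theorem \ref{thm:main} follows from a two-sided estimate. Since $\Om$ is open,
we have $\Sigma_\beta\Om\subset\partial\Om\cap\Om_\beta$.

\begin{proposition}\label{prop:extension}
Let $\Om$ be PLB, let $u\in\BV(\Om)$, and let $u_0$ be its extension to $X$ by zero. Then
\[
\|Du_0\|(X)\approx\|Du\|(\Om)+\int_{\Sigma_\beta\Om}|Tu|\,d\cH.
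\]
\end{proposition}

\begin{proof}
By \eqref{eq:coarea}, each of the three terms is the sum of the corresponding terms for
$u_+$ and $u_-$. So we may assume that $u\ge0$. Put
$h(t):=\cH(\Sigma_\beta\Om\cap\{Tu>t\})$.

Fix $t>0$ such that $E:=\{u>t\}$ has finite perimeter in $\Om$. Then $\chi_E\in\BV(\Om)$.
By Proposition \ref{prop:existence}, both $Tu(x)$ and $T\chi_E(x)$ exist at $\cH$-a.e.
$x\in\partial\Om\cap\Om_\beta$, and the latter can only be $0$ or $1$. If it is $0$, then
$x\notin\Sigma_\beta E$. If it is $1$, then $\Om\setminus E$ has density $0$ at $x$, so
$x\in\Sigma_\beta E$ exactly when $x\in\Sigma_\beta\Om$. As $\Sigma_\beta E\subset\Om_\beta$,
we conclude that
\[
\Sigma_\beta E\cap\partial\Om=\Sigma_\beta\Om\cap\{T\chi_E=1\}
\quad\text{up to an $\cH$-null set.}
\]
By \eqref{eq:levels}, $Tu(x)>t$ implies $T\chi_E(x)=1$, which in turn implies $Tu(x)\ge t$.
Hence
\[
h(t)\le\cH(\Sigma_\beta E\cap\partial\Om)\le\lim_{s\uparrow t}h(s).
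\]
Since $h$ is monotone, the two bounds agree for all but countably many $t$. Also
$\Sigma_\beta E\subset\overline\Om$. Corollary \ref{cor:perimeter}(i), used in $X$ and in
$\Om$, now gives for a.e. $t>0$
\[
P(\{u>t\},X)\approx\cH(\Sigma_\beta\{u>t\}\cap\Om)+h(t)\approx P(\{u>t\},\Om)+h(t).
\]
Integrate over $t>0$, using \eqref{eq:coarea} and
$\int_0^\infty h(t)\,dt=\int_{\Sigma_\beta\Om}Tu\,d\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta_0$ from Section \ref{sec:strong}. Propositions \ref{prop:existence} and
\ref{prop:integrability} are the first two claims. Since $u_0\in L^1(X)$, the third follows
from Proposition \ref{prop:extension}.
\end{proof}

\begin{remark}
The restriction $\beta\le\beta_0$ enters only through Theorem \ref{thm:perimeter}, and the
value of the constant in that theorem plays no role afterwards. Thus the proof gives Claims
(1)--(3) for every $\beta\in(0,1/2]$ for which an estimate
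$P(E,U)\le C\,\cH(\Sigma_\beta E\cap U)$ holds for all $E$ and $U$. The constant $\beta$
of \cite{L-rough} is chosen in Section 2 of that paper so that this estimate holds, and so
it is covered regardless of how it compares with $\beta_0$.
\end{remark}

\end{document}
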